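\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf1}\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\title{The number of uniform probes for a cyclic module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study fixed families of noncommutative polynomials whose values span the joint cyclic module of $m$ matrices of order at most $N$, from every seed. For complex Hermitian tuples, with no bound on the spectra, the least size of such a family is exactly $N+(m-1)\binom N2$. The same number is exact for arbitrary complex tuples of bounded norm. With no hypothesis on the matrices, and over every infinite or sufficiently large finite field, an explicit family of $(m-1)N(N-2)+3$ continuants suffices for $N\ge3$. This is less than twice the minimum over an algebraically closed field, and it has the optimal order over all these fields. Both constructions have the least possible degree, $N-1$. The upper bounds come from the rigidity of a differential and of a $q$-difference operator, and the sharp lower bound comes from a Chern class.

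As applications, one trace polynomial with $O(N)$ gates separates all trees of order at most $N$, and one tuple of matrices of order at most $2mN$ detects every nonzero noncommutative branching program with $N$ vertices. The previous bounds for both problems were at least quadratic in $N$.
\end{abstract}

\section{Introduction}
The vectors obtained from a seed $v$ by applying words in matrices $A_1,\ldots,A_m$ of order at most $N$ span a space of dimension at most $N$. Which words give a basis depends on the matrices. Suppose that the probes must be chosen in advance, but may be linear combinations of words. How many are needed?

Lu \cite[Theorem 2.1]{Lu1} constructed $N(N+1)/2$ probes of degree at most $N-1$ for real symmetric pairs in which one matrix has spectral diameter at most $N-1$. In a second paper \cite[Theorem 2.1]{Lu2}, Lu removed the hypotheses on the matrices in zero or large characteristic. For pairs, that construction lists $8N^2+2N$ probes, with degree bound about $4N/3$. The first paper shows that its degree is optimal, and leaves open the optimality of the number of probes and gates.

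We determine the number of probes for self-adjoint inputs. For complex Hermitian pairs, $N(N+1)/2$ probes of degree at most $N-1$ suffice without any spectral bound, and no smaller family works, whatever its degree. The same is true if self-adjointness is dropped and a norm bound is kept. When both hypotheses are dropped, $N^2-2N+3$ probes of degree at most $N-1$ suffice for $N\ge3$, in every characteristic. All three statements extend to $m$ generators.

The starting point is Lu's observation that an invariant rational subspace must be constant if its integer degree is forced to vanish. For a first-order connection that degree is a sum of eigenvalues of the residues, which is why a hypothesis on the input appears. We use instead a second-order $q$-difference equation. The input matrices affect neither its determinant nor its values at zero and infinity, and these data alone force $q^{2\ell}=1$ for the degree $\ell$ of any invariant subspace. The equation has rank $2N$, but running it both forwards and backwards gives $2N$ consecutive iterates of degree less than $N$. These iterates are continuants and their reversals.

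For the lower bound, we build a compact family of cyclic tuples on a tower of projective bundles. Any set of probes generates a vector bundle of rank $N$ on the tower. A positive constant term shows that this bundle needs $N+(m-1)\binom N2$ generators.

The three-term recurrence for continuants gives two applications. It reduces the circuit for Lu's single-trace tree invariant from $O(N^2)$ to $O(N)$ gates. It also places all the probes among the entries of two matrices of order at most $mN$. This gives a hitting point for noncommutative branching programs whose order is linear in the program size. The constructions of \cite{OA0,BLMSSS,Lu2} have quadratic order, and the bound in \cite{OAp} for arbitrary positive characteristic is of degree six.

One question is not settled here. For unrestricted tuples over an algebraically closed field, our upper and lower bounds agree for $N\le3$ and differ by a factor smaller than two for $N\ge4$. Section~\ref{sec:prior} discusses this gap and the sources of the methods.

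\section{The fixed constructions}
Let $\F$ be a field, $m\ge2$ and $N\ge1$. For $A=(A_1,\ldots,A_m)\in M_n(\F)^m$ and $v\in\F^n$, write
\[
\M(A;v)=\spanop_\F\{w(A)v:w\text{ a word in }a_1,\ldots,a_m\},
\]
where the empty word is allowed. A family $\cU\subset\F\langle a_1,\ldots,a_m\rangle$ is a \emph{frame} for a class of tuples if
\[
\spanop\{U(A)v:U\in\cU\}=\M(A;v)
\]
for every $A$ in the class and every $v$. Circuits have inputs $1,a_1,\ldots,a_m$ and use sums, products and scalar multiples. The linear map that reverses every word is denoted by $U\mapsto U^*$. Put
\[
s_m(N)=N+(m-1)\binom N2 .
\]

Call $q\in\F^\times$ \emph{admissible} if its multiplicative order is infinite or exceeds $4(m+1)N^2$. Such an element exists whenever $|\F|>4(m+1)N^2+1$. In characteristic zero we take $q=2$. With a central variable $x$, set
\[
L(x)=\sum_{j=1}^m x^ja_j,\qquad b(x)=(1+x)^{m+1},
\]
and define the continuants
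\begin{equation}\label{eq:continuant}
P_{-1}=0,\qquad P_0=1,\qquad
P_{k+1}(x)=L(x)P_k(qx)+b(x)b(qx)P_{k-1}(q^2x).
\end{equation}
The first family consists of two triangular arrays:
\begin{equation}\label{eq:family}
\begin{split}
\cU_N={}&\{P_k(q^i):0\le k\le N-1,\ 0\le i\le k(m-1)\}\\
&\cup\{P_k(q^i)^*:2\le k\le N-2,\ 0\le i\le k(m-1)-2\}.
\end{split}
\end{equation}

\begin{theorem}[Probes for every tuple]\label{thm:all}
If $q$ is admissible, then $\cU_N$ is a frame for all $m$-tuples of matrices of order at most $N$ over $\F$. It lists $s_m(N)$ polynomials for $N\le3$, and
\[
(m-1)N(N-2)+3<2s_m(N)
\]
polynomials for $N\ge3$. They have degree at most $N-1$ and a shared circuit of size $O(mN^2+m^2N)$ whose only prescribed constant is $q$.
\end{theorem}

For fixed $q$ these families are nested. Applying the theorem to the restriction of $A$ to $\M(A;v)$ shows that $\cU_r$ already spans a cyclic module of dimension $r$, where $1\le r\le N$.

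The second family is defined over $\C$ and depends on a parameter $\kappa$. Let $\pi(x)=\prod_{j=1}^m(x-j)$, and put
\begin{equation}\label{eq:fuchs}
R_0=1,\qquad
R_{k+1}=\kappa\,\pi(x)\,\partial_xR_k+\sum_{j=1}^m\frac{\pi(x)}{x-j}\,a_jR_k .
\end{equation}
Then $\deg_xR_k\le k(m-1)$. Let $\mathcal R_N$ be the list of the coefficients of $x^i$ in $R_k$, for $0\le k<N$ and $0\le i\le k(m-1)$.

\begin{theorem}[Hermitian or bounded tuples]\label{thm:sharp}
The family $\mathcal R_N$ has $s_m(N)$ members, degree at most $N-1$, and a shared circuit of size $O(m^2N^2)$. It is a frame for each of the following classes of complex $m$-tuples of order at most $N$:
\begin{enumerate}
\item[(a)] all Hermitian tuples, if $\kappa=\sqrt{-1}$;
\item[(b)] all tuples with operator norms $\|A_j\|\le\rho$, if $|\kappa|>2mN\rho$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\rho>0$. The following bounds hold for frames of any degree.
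\begin{enumerate}
\item[(a)] At least $s_m(N)$ polynomials are needed for the complex Hermitian tuples of order $N$ and norms at most $\rho$. The same bound holds for the class of all tuples of order $N$ over an algebraically closed field.
\item[(b)] At least $\lceil N/2\rceil+(m-1)\lfloor N^2/4\rfloor$ polynomials are needed over $\R$ for the symmetric tuples of order $N$ and norms at most $\rho$. The same bound holds for the class of all tuples of order $N$ over any field.
\end{enumerate}
\end{theorem}

\begin{corollary}[The exact count]\label{cor:exact}
The least size of a frame for the complex Hermitian $m$-tuples of order at most $N$ is $s_m(N)$. For every $\rho>0$, the same is true for the complex $m$-tuples of order at most $N$ and norms at most $\rho$.
\end{corollary}

The degree $N-1$ cannot be lowered in either construction, as one sees by taking $A_1$ cyclic and the other matrices zero \cite[Proposition 4.2]{Lu1}. Since different outputs occupy different gates, Theorem~\ref{thm:lower} also shows that $O(N^2)$ gates is the optimal order for fixed $m$.

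We now state the applications. The adjacency and degree matrices of a tree $T$ are $A_T$ and $D_T$.

\begin{theorem}[A tree invariant of linear size]\label{thm:tree}
From $N$ one can construct in polynomial time a circuit with $O(N)$ gates for a polynomial $p_N=p_N^*\in\Z\langle a,d\rangle$ of degree at most $3N-2$, such that trees $T,T'$ of orders at most $N$ are isomorphic exactly when
\[
\tr p_N(A_T,D_T)=\tr p_N(A_{T'},D_{T'}).
\]
The only prescribed constant is $-1$. On these inputs all intermediate integers have $O(N^4)$ bits.
\end{theorem}

The circuit of \cite[Theorem 2.3]{Lu1} has the same degree bound, with $O(N^2)$ gates and $O(N^5\log N)$ bits.

An \emph{algebraic branching program} (ABP) is an acyclic directed graph with a source and a sink, whose edges carry affine forms in $a_1,\ldots,a_m$. It computes the sum of the ordered products along all source--sink paths. A \emph{hitting point} for size $N$ over $\F$ is a matrix tuple at which no nonzero polynomial computed by an ABP over $\F$ with at most $N$ vertices vanishes.

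\begin{theorem}[A hitting point of linear order]\label{thm:hitting}
An admissible $q\in\F$ gives an explicit hitting point of order at most $2mN$ for size $N$ over $\F$. Moreover, one can construct
\begin{enumerate}
\item[(a)] in time polynomial in $m,N$, an integer tuple of order at most $2mN$ that is a hitting point over every field of characteristic zero;
\item[(b)] given a prime $p$, in time polynomial in $m,N,\log p$, a tuple over $\F_p$ of order $O(mN\log(mN))$ that is a hitting point over every field of characteristic $p$.
\end{enumerate}
Every hitting point for size $N$ with entries in $\F$ has order greater than $N/8$.
\end{theorem}

\section{Invariant rational subspaces are constant}
Let $V\subseteq\F(x)^e$ be a subspace of dimension $r>0$. The line $\bigwedge^rV$ is spanned by a polynomial vector
\[
w(x)=w_0+w_1x+\cdots+w_\ell x^\ell,\qquad w_\ell\ne0,
\]
with coprime coordinates, unique up to a constant factor. We call $\ell$ the \emph{degree} of $V$. A Bezout identity among the coordinates gives two facts. The vector $w$ vanishes at no point. If $c\in\F(x)$ and $cw$ has coordinates in a ring between $\F[x]$ and $\F(x)$, then $c$ lies in that ring. In particular, $\ell$ is at most the sum of the degrees in any polynomial basis of $V$. Finally, $V=\{f:f\wedge w=0\}$. So if $\ell=0$, then $V=W\otimes\F(x)$ for a subspace $W\subseteq\F^e$.

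\begin{lemma}[Difference rigidity]\label{lem:qrigid}
Let $q\in\F^\times$, $\Lambda=\F[x,(1+x)^{-1}]$ and $G\in\mathrm{GL}_e(\Lambda)$. Suppose that $G$ is regular at infinity and $G(0)^2=G(\infty)^2=I$. If a nonzero subspace $V\subseteq\F(x)^e$ of degree $\ell$ is invariant under
\[
(\Phi f)(x)=G(x)f(qx),
\]
then $q^{2\ell}=1$.
\end{lemma}
\begin{proof}
Let $\Gamma=\bigwedge^rG$ be the multiplicative exterior power. It is invertible over $\Lambda$, and $\Gamma(0)^2=\Gamma(\infty)^2=I$. Invariance gives
\begin{equation}\label{eq:multiplier}
\Gamma(x)w(qx)=c(x)w(x)
\end{equation}
with $c\in\F(x)^\times$. The left side has coordinates in $\Lambda$, so $c\in\Lambda$. The vector $w(qx)$ also has coprime coordinates, and $c^{-1}w(qx)=\Gamma^{-1}w(x)$, so $c^{-1}\in\Lambda$. Thus $c=c_0(1+x)^t$ with $c_0\in\F^\times$ and $t\in\Z$.

At $x=0$, equation \eqref{eq:multiplier} reads $\Gamma(0)w_0=c_0w_0$. Hence $c_0^2=1$. After division by $x^\ell$, the left side of \eqref{eq:multiplier} has the finite nonzero value $q^\ell\Gamma(\infty)w_\ell$ at infinity. Therefore $t=0$ and
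\[
q^\ell\Gamma(\infty)w_\ell=c_0w_\ell .
\]
Using this relation twice gives $q^{2\ell}=c_0^2=1$.
\end{proof}

The differential counterpart is the classical Fuchs relation, applied to an invariant subspace.

\begin{lemma}[Residue sum]\label{lem:residue}
Let $A\in M_n(\C)^m$ and $A_0=-\sum_{j=1}^mA_j$. Let $V\subseteq\C(x)^n$ have dimension $r>0$ and degree $\ell$, and be invariant under
\[
\nabla=\kappa\,\partial_x+\sum_{j=1}^m\frac{A_j}{x-j}.
\]
Then $\kappa\ell=\alpha_0+\cdots+\alpha_m$, where each $\alpha_j$ is a sum of $r$ eigenvalues of $A_j$.
\end{lemma}
\begin{proof}
Let $A_j^{[r]}$ be the action of $A_j$ on $\bigwedge^r\C^n$ by the Leibniz rule. Triangularizing $A_j$ shows that every eigenvalue of $A_j^{[r]}$ is a sum of $r$ eigenvalues of $A_j$. Invariance gives
\[
\kappa w'+\sum_{j=1}^m\frac{A_j^{[r]}w}{x-j}=cw,\qquad c\in\C(x).
\]
Multiplied by $\pi$, the left side is a polynomial of degree at most $\ell+m-1$. So $\pi c$ is a polynomial of degree at most $m-1$, and $c=\sum_{j=1}^m\alpha_j/(x-j)$ for some constants $\alpha_j$. The residue at $j$ gives $A_j^{[r]}w(j)=\alpha_jw(j)$, where $w(j)\ne0$. The coefficient of $x^{\ell-1}$ in the expansion at infinity gives
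\[
A_0^{[r]}w_\ell=\Bigl(\kappa\ell-\sum_{j=1}^m\alpha_j\Bigr)w_\ell .
\]
Take $\alpha_0$ to be this last eigenvalue.
\end{proof}

\section{From the operators to the recurrences}
Every response $U(A)v$ lies in $\M(A;v)$. To prove that a family is a frame, it is therefore enough to show that a row vector $\lambda$ annihilating its responses annihilates $\M(A;v)$. We may assume $v\ne0$. In this section a polynomial applied to $v$ is understood to be evaluated at $A$.

\subsection{Continuants in both directions}
Let $A\in M_n(\F)^m$ with $n\le N$, and put
\[
C(x)=\frac{\sum_{j=1}^mx^jA_j}{b(x)},\qquad
G=\begin{pmatrix}C&I\\ I&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\]
The function $C$ vanishes at zero and at infinity, so $G(0)=G(\infty)=S$. Also $G^{-1}=\left(\begin{smallmatrix}0&I\\ I&-C\end{smallmatrix}\right)$. Thus Lemma~\ref{lem:qrigid} applies to $G$ for every tuple $A$.

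The operator $\Phi$ is a semilinear bijection of $\F(x)^{2n}$. For $k\in\Z$, let $g_k=\Phi^k(v,0)$, and let $u_k$ be its first block. Then $g_k=(u_k(x),u_{k-1}(qx))$ and
\begin{equation}\label{eq:u}
u_{-1}=0,\qquad u_0=v,\qquad
u_{k+1}(x)=C(x)u_k(qx)+u_{k-1}(q^2x)\quad(k\in\Z).
\end{equation}

Expanding \eqref{eq:continuant} gives the usual \emph{tiling formula} for a continuant. Partition $\{0,\ldots,k-1\}$ into singletons and consecutive pairs. Give $\{t\}$ the weight $L(q^tx)$ and $\{t,t+1\}$ the weight $b(q^tx)b(q^{t+1}x)$, and multiply the weights in increasing order. Then $P_k(x)$ is the sum over all such partitions. In particular, $\deg_xP_k\le k(m+1)$.

\begin{lemma}\label{lem:both}
Put $\beta_k(x)=\prod_{t=0}^{k-1}b(q^tx)$. For $k\ge0$,
\[
u_k(x)=\frac{P_k(x)v}{\beta_k(x)},\qquad
u_{-k-2}(q^{k+1}x)=(-1)^k\frac{P_k(x)^*v}{\beta_k(x)}.
\]
\end{lemma}
\begin{proof}
Division of \eqref{eq:continuant} by $\beta_{k+1}$ gives the recurrence \eqref{eq:u}, which proves the first identity. For the second, put $\tilde u_k(x)=(-1)^ku_{-k-2}(q^2x)$. Equation \eqref{eq:u} at index $-1$ gives $u_{-2}=v$, so $\tilde u_{-1}=0$ and $\tilde u_0=v$. At index $-k-2$ it becomes
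\[
\tilde u_{k+1}(x)=C(x)\tilde u_k(q^{-1}x)+\tilde u_{k-1}(q^{-2}x).
\]
This is \eqref{eq:u} with $q^{-1}$ in place of $q$. By the first identity and the tiling formula, $\tilde u_k(q^{k-1}x)$ is formed from the points $q^{k-1}x,\ldots,qx,x$ in that order. It therefore equals $P_k(x)^*v/\beta_k(x)$.
\end{proof}

Fix a row vector $\lambda\in\F^{1\times n}$ and put $\phi_k=\lambda u_k\in\F(x)$. The next lemma is the reason that row $k$ needs only about $k(m-1)$ evaluation points, although $P_k$ can have degree $k(m+1)$ in $x$.

\begin{lemma}[Vanishing at both ends]\label{lem:ends}
If $\phi_j=0$ for $2h$ consecutive integers $j$, then every $\phi_j$ vanishes to order at least $h$ at zero and at infinity.
\end{lemma}
\begin{proof}
The operator $\Phi$ is an $\F$-linear bijection of $\F[[x]]^{2n}$ preserving the filtration by powers of $x$. On the graded piece of degree $t$ it acts as $q^tS$. Hence $\chi(\Phi)$ maps $\F[[x]]^{2n}$ into $x^h\F[[x]]^{2n}$, where
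\[
\chi(z)=\prod_{t=0}^{h-1}(z^2-q^{2t}).
\]
So the sequence $(\phi_j\bmod x^h)_{j\in\Z}$ satisfies a linear recurrence of order $2h$ whose first and last coefficients are nonzero constants. It vanishes identically once $2h$ consecutive terms vanish. At infinity, repeat the argument in $\F[[x^{-1}]]^{2n}$, where the graded actions are $q^{-t}S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $\lambda U(A)v=0$ for all $U\in\cU_N$. We first prove that
\begin{equation}\label{eq:window}
\phi_j=0\qquad(-N\le j\le N-1).
\end{equation}
Let $0\le k\le N-1$, and assume that $\phi_j=0$ for $-k-1\le j\le k-1$. This holds for $k=0$ because $u_{-1}=0$. By Lemma~\ref{lem:ends}, $\phi_k$ vanishes to order at least $k$ at both ends. Since $\beta_k(0)=1$ and $\deg\beta_k=k(m+1)$, the polynomial $\lambda P_k(x)v$ involves only the monomials $x^k,\ldots,x^{km}$. It vanishes at the $k(m-1)+1$ distinct nonzero points in the first array of \eqref{eq:family}. Hence $\phi_k=0$.

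If $k=N-1$, this completes \eqref{eq:window}. Otherwise we must show that $\phi_{-k-2}=0$. For $k\le1$ this follows from $P_k^*=P_k$ and Lemma~\ref{lem:both}. For $k\ge2$ we use the $2k+2$ consecutive zeros now available. Lemmas~\ref{lem:both} and~\ref{lem:ends} show that $\lambda P_k(x)^*v$ involves only $x^{k+1},\ldots,x^{km-1}$. It vanishes at the $k(m-1)-1$ points in the second array, so it is zero. This completes the induction.

Let $r\le2n$ be the first index for which $g_r$ lies in the $\F(x)$-span $V$ of $g_0,\ldots,g_{r-1}$. Then $\Phi V\subseteq V$. A semilinear bijection preserves dimension, so $\Phi V=V$, and $g_{-N},\ldots,g_{r-1-N}$ is another basis of $V$. By \eqref{eq:window}, the row $(\lambda,0)$ annihilates $V$.

For $k\ge0$ the vector $\beta_kg_k=(P_k(x)v,\,b(x)P_{k-1}(qx)v)$ is polynomial of degree at most $k(m+1)$. The degree $\ell$ of $V$ thus satisfies
\[
\ell\le(m+1)\binom r2<2(m+1)N^2.
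\]
Lemma~\ref{lem:qrigid} and admissibility force $\ell=0$. So $V=W\otimes\F(x)$, with $(v,0)\in W$. For $f\in W$, every coefficient of
\[
b(x)\Phi f=b(x)Sf+\sum_{j=1}^mx^j\diag(A_j,0)f
\]
belongs to $W$. The constant coefficient gives $Sf\in W$, and the remaining ones then give $\diag(A_j,0)f\in W$. Consequently $W\supseteq\M(A;v)\oplus0$, and $\lambda$ annihilates $\M(A;v)$.

The first array has $s_m(N)$ entries. The second is empty for $N\le3$, and for $N\ge3$ the total is
\[
s_m(N)+\sum_{k=2}^{N-2}\bigl(k(m-1)-1\bigr)=(m-1)N(N-2)+3.
\]
The polynomial $P_k$ has degree at most $k$ in the generators. The circuit first computes $L(q^i)$ and $b(q^i)$ for $0\le i\le mN$, using $O(m^2N)$ gates. It then computes $P_k(q^i)$ for $k<N$ and $0\le i\le m(N-1)-k$ by \eqref{eq:continuant}, with a bounded number of gates for each pair $(k,i)$. A second copy with all products reversed gives the second array.
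\end{proof}

\begin{remark}[Small finite fields]
If $\F$ has no admissible element, pass to an extension of degree $O(\log(mN))$ and expand the probes in a basis over $\F$. Their components form an explicit frame of size $O(mN^2\log(mN))$. The logarithm is unnecessary for existence. There are fewer than $|\F|^{mN^2+2N}$ triples $(\lambda,A,v)$ of order $N$ with $\lambda\M(A;v)\ne0$. A uniformly random polynomial $U$ of degree less than $N$ has $\lambda U(A)v=0$ on a given one with probability $1/|\F|$. So some $mN^2+2N$ such polynomials form a frame.
\end{remark}

\subsection{A single triangle}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
With $\nabla$ as in Lemma~\ref{lem:residue}, we have $R_kv=(\pi\nabla)^kv$. Let $r\le N$ be the first index for which $R_rv$ lies in the $\C(x)$-span $V$ of its predecessors. The Leibniz rule makes $V$ invariant under $\pi\nabla$, and hence under $\nabla$. If $\ell$ is its degree, then $\kappa\ell=\alpha_0+\cdots+\alpha_m$.

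In case (a), all of $A_0,\ldots,A_m$ are Hermitian. The right side is real and the left side is purely imaginary, so $\ell=0$. In case (b), the right side has modulus at most $2mN\rho<|\kappa|$, so again $\ell=0$. Thus $V=W\otimes\C(x)$, with $v\in W$. For $f\in W$, the residues $A_jf$ of $\nabla f$ lie in $W$. Hence $W\supseteq\M(A;v)$. A row annihilating the responses of $\mathcal R_N$ annihilates $V$, and therefore $\M(A;v)$.

The list has $\sum_{k<N}(k(m-1)+1)=s_m(N)$ members, and $R_k$ has degree at most $k$ in the generators. Once the $m$ coefficients of $\sum_j\pi(x)a_j/(x-j)$ are computed, each member costs $O(m)$ gates.
\end{proof}

\begin{remark}\label{rem:resonance}
No value of $\kappa$ makes $\mathcal R_N$ a frame for all pairs when $N\ge4$. On a basis $v,e_1,e_2,e_3$, let
\[
A_jv=e_j,\quad A_je_j=\kappa e_j,\quad A_je_3=0\quad(j=1,2),\qquad A_1e_2=e_3=-A_2e_1.
\]
Then $\nabla v=e_1/(x-1)+e_2/(x-2)$ and $\nabla^2v=0$. All responses lie in $\spanop\{v,e_1,e_2\}$, although $v$ is cyclic.
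\end{remark}

\section{A single trace with linearly many gates}
As in \cite{Lu1}, we use two facts about trees. The first is the following reconstruction theorem.

\begin{theorem}[Lu and Li {\cite[Theorem 5.4]{LuLi}}]\label{thm:input}
A tree $T$ is determined up to isomorphism among trees by the numbers $\one^{\mathsf T}w(A_T,D_T)\one$, indexed by all words $w$.
\end{theorem}

The second is McKay's distance identity \cite[Lemma 5.1 and Corollary 5.2]{McKay}. Put $Q_0=1$, $Q_1=a$, $Q_2=a^2-d$, and $Q_k=aQ_{k-1}-(d-1)Q_{k-2}$ for $k\ge3$. On a tree, $Q_k(A_T,D_T)$ is the indicator matrix of distance $k$. Thus $J_N=\sum_{k<N}Q_k$ takes the value $\one\one^{\mathsf T}$ on every tree of order at most $N$. It has degree at most $N-1$ and a circuit with $O(N)$ gates.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $m=2$, $q=2$ and $(a_1,a_2)=(a,d)$. For a tree $T$ of order at most $N$, define
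\[
Y(x)=\sum_{k=0}^{2N-1}x^{6Nk}P_k(x),\qquad
\Psi_T(x)=\one^{\mathsf T}Y(x)(A_T,D_T)\one\in\Z[x].
\]
Since $\deg_xP_k\le3k<6N$, the polynomial $\Psi_T$ determines each $\one^{\mathsf T}P_k(x)\one$ with $k<2N$. The matrices are symmetric, so this also equals $\one^{\mathsf T}P_k(x)^*\one$.

Suppose that $\Psi_T=\Psi_{T'}$. Consider the pair $(A_T\oplus A_{T'},D_T\oplus D_{T'})$ with seed $(\one,\one)$. The row $(\one^{\mathsf T},-\one^{\mathsf T})$ annihilates the responses of $\cU_{2N}$. By Theorem~\ref{thm:all}, all word moments of the two trees agree. Theorem~\ref{thm:input} gives $T\cong T'$.

Measure a matrix polynomial by the sum of the row-sum norms of its coefficients. This norm is submultiplicative. For $0\le t\le2N-2$, both $L(2^tx)(A_T,D_T)$ and $b(2^tx)$ have norm at most $2^{6N}$. The tiling formula for $P_k$ has at most $2^k$ terms. So the coefficients of $\Psi_T$ have absolute value at most $N2^{2N}2^{12N^2}\le2^{15N^2}$. Put $\tau=2^{17N^2}$. If $\Psi_T\ne\Psi_{T'}$, the lowest nonzero coefficient of their difference is not divisible by $\tau$, and hence $\Psi_T(\tau)\ne\Psi_{T'}(\tau)$. Define
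\[
p_N=J_NY(\tau)+Y(\tau)^*J_N^*.
\]
Its trace on $T$ is $2\Psi_T(\tau)$, which is therefore a complete invariant. Its degree is at most $(N-1)+(2N-1)$.

Removing the last tile in the tiling formula gives, for $k\ge1$,
\[
P_{k+1}(\tau)=P_k(\tau)L(2^k\tau)+b(2^{k-1}\tau)b(2^k\tau)P_{k-1}(\tau).
\]
The scalars $\tau$ and $\tau^{6N}$ are obtained from $1+1$ by binary powering. Each step of this recurrence, including its scalars, then costs a bounded number of gates. Horner's rule gives $Y(\tau)$ in $O(N)$ more. Apart from the computation of $J_N$, every register is a polynomial in $\tau$ of degree $O(N^2)$ whose matrix coefficients have $O(N^2)$ bits. The registers for $J_N$ have $O(\log(N+1))$ bits. This gives the bound $O(N^4)$.
\end{proof}

\section{A hitting point of linear order}
\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let an ABP with at most $N$ vertices compute $f$, and write its matrix of edge labels as $B_0+\sum_jB_ja_j$. Then $f$ is the source--sink entry of
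\begin{equation}\label{eq:resolvent}
\Bigl(I-B_0-\sum_{j=1}^mB_ja_j\Bigr)^{-1}
=\sum_w w(A)(I-B_0)^{-1}\,w,\qquad A_j=(I-B_0)^{-1}B_j.
\end{equation}
Acyclicity makes the sum finite. So the coefficient of $w$ in $f$ is $\lambda w(A)v$ for suitable $\lambda$ and $v$. For any polynomial $U$,
\begin{equation}\label{eq:pairing}
\lambda U(A)v=\sum_w([w]f)([w]U).
\end{equation}

Now use the index set $\{0,\ldots,m(N-1)\}$. For $1\le j\le m$, let $E_j$ have entries $q^{tj}$ in the positions $(t,t+1)$. Let $E_0$ have entries $b(q^t)b(q^{t+1})$ in the positions $(t,t+2)$. All other entries are zero. Put $Z=(I-E_0)^{-1}$ and $M_j=ZE_j$. The tiling formula says that $P_k(q^i)$ is the $(i,i+k)$ entry of $(I-E_0-\sum_jE_ja_j)^{-1}$. Every pair $(k,i)$ in \eqref{eq:family} has $i+k\le m(N-1)$. Applying \eqref{eq:resolvent} to the $E_j$ and using \eqref{eq:pairing}, we obtain
\[
\lambda P_k(q^i)v=\bigl(f(M)Z\bigr)_{i,i+k},\qquad
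\lambda P_k(q^i)^*v=\bigl(f(M^{\mathsf T})^{\mathsf T}Z\bigr)_{i,i+k},
\]
where $M^{\mathsf T}=(M_1^{\mathsf T},\ldots,M_m^{\mathsf T})$. If $f$ vanishes at $M\oplus M^{\mathsf T}$, then $\lambda$ annihilates all responses of $\cU_N$. Theorem~\ref{thm:all} gives $f=0$. This hitting point has order $2m(N-1)+2\le2mN$.

For $q=2$, the entries of the $E_j$ are integers with $O(m^2N)$ bits, and $Z$ is a sum of at most $mN$ powers of $E_0$. This proves (a).

For (b), put $K=4(m+1)N^2$ and take the least $h\ge1$ with $p^h>K+1$. A generator of $\F_{p^h}^\times$ is admissible. If $h>1$, then $p^h\le(K+1)^2$, and the field and a generator can be found by enumeration. If $h=1$, at most $K^2$ elements have order at most $K$, so testing $1,\ldots,\min(p-1,K^2+1)$ finds an admissible element. Replace each entry of $M\oplus M^{\mathsf T}$ by its multiplication matrix over $\F_p$. The order becomes at most $2mNh$. Over the algebraic closure of any field of characteristic $p$, the new tuple is conjugate to the direct sum of the Galois conjugates of $M\oplus M^{\mathsf T}$. One summand is the original hitting point, which proves (b).

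For the last assertion, assume $N\ge4$ and choose $t$ with $2^{t+2}\le N<2^{t+3}$. Join the leaves of a binary tree of prefixes of length $t$ to those of a binary tree of suffixes of length $t$, using arbitrary linear labels. This computes any homogeneous polynomial of degree $2t+1$ in $a_1,a_2$ with fewer than $2^{t+2}$ vertices. Evaluation at a hitting point is injective on this space, whose dimension is $2^{2t+1}$. The order is therefore at least $2^t>N/8$.
\end{proof}

\section{Lower bounds for the number of probes}
\subsection{A Chern class on a tower of projective bundles}
Put $\delta=(m-1)\binom N2$, and let $h_\delta$ be the sum of all monomials of degree $\delta$ in $\xi_1,\ldots,\xi_N$. Define
\[
\mathcal H=\Z[\xi_1,\ldots,\xi_N]/(\sigma_1,\ldots,\sigma_N),\qquad
\sigma_k=\xi_k\prod_{i<k}(\xi_k-\xi_i)^{m-1}.
\]

\begin{lemma}\label{lem:ct}
The class of $h_\delta$ in $\mathcal H$ is nonzero.
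\end{lemma}
\begin{proof}
Expand
\[
\Omega=\prod_{i<k}(\xi_k-\xi_i)^{1-m}
=\prod_{i<k}\Bigl(\xi_k^{-1}\sum_{t\ge0}(\xi_i/\xi_k)^t\Bigr)^{m-1}.
\]
This is a Laurent monomial times a power series in $\xi_1/\xi_2,\ldots,\xi_{N-1}/\xi_N$, with nonnegative coefficients. For a polynomial $f$, let $\varepsilon(f)$ be the constant term of $f\Omega$. Multiplication by $\sigma_k$ cancels every factor of $\Omega$ that contains negative powers of $\xi_k$, and leaves one further factor $\xi_k$. Thus every monomial of $\sigma_k\Omega$ has a positive exponent of $\xi_k$. It follows that $\varepsilon$ vanishes on the ideal $(\sigma_1,\ldots,\sigma_N)$.

Each monomial of $h_\delta$ contributes a nonnegative integer to $\varepsilon(h_\delta)$. The monomial $\prod_k\xi_k^{(m-1)(k-1)}$ contributes one. Hence $\varepsilon(h_\delta)>0$.
\end{proof}

We use the projective bundle formula in the following form \cite[Theorem 3.3 and Example 8.3.4]{Fulton}. Let $\mathcal F$ be a vector bundle of rank $e$ on a smooth projective variety. Consider the bundle of rank-one quotients of $\mathcal F$, with universal quotient $\cL$. Its Chow ring is obtained from that of the base by adjoining $c_1(\cL)$, subject to the single relation $c_e(\mathcal F^\vee\otimes\cL)=0$. Over $\C$ the same formula holds in integral cohomology.

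\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\F$ be algebraically closed, and let $X_0$ be a point. Given $X_{k-1}$ and line bundles $\cL_1,\ldots,\cL_{k-1}$ on it, let $X_k$ be the bundle of rank-one quotients of
\[
\mathcal F_k=\mathcal O\oplus\bigoplus_{i<k}\cL_i^{\oplus(m-1)},
\]
and let $\cL_k$ be the universal quotient. Pull all bundles back to $X=X_N$. By the projective bundle formula, the Chow ring of $X$ is $\mathcal H$, with $\xi_k=c_1(\cL_k)$. For $\F=\C$ this is also the cohomology ring.

The surjection $\mathcal F_k\to\cL_k$ consists of a section $v_k$ of $\cL_k$ and maps
\[
z_{jki}:\cL_i\to\cL_k\qquad(2\le j\le m,\ i<k),
\]
which have no common zero. On $\mathcal E=\bigoplus_k\cL_k$, take the section $v=(v_k)$. Let $A_1$ act on the summands by distinct scalars. For $j\ge2$, let $A_j$ be the strictly lower triangular endomorphism with entries $z_{jki}$.

At every point of $X$, the vector $v$ is cyclic. Indeed, the cyclic module is invariant under $A_1$, so it is a sum of some of the lines $\cL_k$. Suppose it contains $\cL_i$ for all $i<k$. Then $v$, or a vector in some $A_j\cL_i$, has a nonzero component in $\cL_k$. So the module contains $\cL_k$ as well.

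For the Hermitian assertion, take $\F=\C$ and choose the scalars in $A_1$ to be real. Put Hermitian metrics on the $\cL_k$, make their sum orthogonal, and add to each $A_j$ with $j\ge2$ its adjoint. This leaves the entries below the diagonal unchanged, so the proof of cyclicity still applies. Since $X$ is compact, multiplication by one small positive constant makes all the norms at most $\rho$.

Now let $U_1,\ldots,U_s$ be a frame for the class in question. The sections $U_i(A)v$ span every fibre of $\mathcal E$, as one sees in a basis of that fibre, taken orthonormal in the Hermitian case. They define a surjection $\mathcal O^s\to\mathcal E$, which is algebraic in the first case and continuous in the second. Its kernel is a vector bundle of rank $s-N$ with total Chern class
\[
c(\mathcal E)^{-1}=\prod_{k=1}^N(1+\xi_k)^{-1}.
\]
The component of degree $\delta$ is $(-1)^\delta h_\delta$, which is nonzero by Lemma~\ref{lem:ct}. Chern classes vanish above the rank, so $s-N\ge\delta$.
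\end{proof}

Together with Theorem~\ref{thm:sharp}, this proves Corollary~\ref{cor:exact}.

\subsection{Arbitrary fields and real symmetric tuples}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The case $N=1$ is clear. Otherwise put $n_1=\lceil N/2\rceil$ and $n_2=\lfloor N/2\rfloor$. Choose a matrix $H_1$ of order $n_1$ with a cyclic column $v_0$, and a matrix $H_2$ of order $n_2$ with a cyclic row $\lambda_0$. For a row $\mu$ of length $n_1$ and $n_2\times n_1$ matrices $B_2,\ldots,B_m$, set
\[
A_1=\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix},\quad
A_j=\begin{pmatrix}0&0\\B_j&0\end{pmatrix}\ (j\ge2),\quad
v=\begin{pmatrix}v_0\\0\end{pmatrix},\quad \lambda=(\mu,\lambda_0).
\]
If $(\mu,B)\ne0$, then $\lambda$ does not annihilate $\M(A;v)$. For $\mu\ne0$ this holds because the module contains $\F^{n_1}\oplus0$. If some $B_j\ne0$, the module contains a vector $(0,y)$ with $y\ne0$, and $\lambda_0H_2^ty\ne0$ for some $t$. For a frame $U_1,\ldots,U_s$, the map
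\[
\psi(\mu,B)=\bigl(\lambda U_i(A)v\bigr)_{i=1}^s
\]
therefore vanishes only at the origin. The first block of $U_i(A)v$ is independent of $B$ and the second is linear in $B$, so $\psi$ is linear. Hence $s\ge n_1+(m-1)n_1n_2$.

For real symmetric tuples, take $H_1,H_2$ diagonal with small distinct entries, and put $B_j^{\mathsf T}$ in the upper right block of $A_j$. The same reasoning shows that $\psi$ has no zero on a small sphere about the origin. Conjugation by $\diag(I,-I)$ gives $\psi(-\mu,-B)=-\psi(\mu,B)$. The Borsuk--Ulam theorem now gives the same inequality.
\end{proof}

\section{Relation to prior constructions}\label{sec:prior}
The frame problem and the use of a primitive exterior vector to solve it are taken from Lu \cite{Lu1}. Earlier degree arguments for systems with small exponents appear in \cite{GV}. The idea of enlarging the space by blocks, so that rigidity holds for every input, is from \cite{Lu2}. That paper uses a nilpotent residue in dimension $e=(m+2)N$. It lists $e(e+1)/2$ probes of degree at most $\lfloor(e-1)/3\rfloor$, in characteristic zero or greater than $\binom e2$. Its rectangular variant lowers $e$ to about $(2\sqrt m+1)N$. Theorem~\ref{thm:all} uses two blocks for every $m$, has the optimal degree, and places no condition on the characteristic.

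A connection with one simple pole for each generator underlies the hitting points of OpenAI \cite{OA0} and of Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu \cite{BLMSSS}, which build on multiplicity estimates of Moura. There the residues are nilpotent, and a solution is expanded at one point. Theorem~\ref{thm:sharp} combines that connection with the triangular coefficient list of \cite{Lu1}. The passage from a derivative to a multiplicative shift in positive characteristic appears in \cite{OAp}, for a first-order unipotent system with a transcendental shift. It is also familiar from folded Wronskians \cite{GK}. The additional ingredients here are the second-order system, its two-sided iteration, and Lemmas~\ref{lem:qrigid} and~\ref{lem:ends}.

The hitting points of \cite{OA0,BLMSSS} have order $O(mN^2)$ in characteristic zero, for formulas and homogeneous ABPs respectively. The order is $O(m^{3/2}N^2)$ in \cite{Lu2} and $O(m^3N^6)$ over prime fields in \cite{OAp}. The coefficient pairing \eqref{eq:pairing} is the one used in \cite{Lu2}. Our order is smaller because the probes are read from many columns of the returned matrix. In the tree application, the distance polynomials and the radix encoding follow \cite{Lu1}; a single chain of continuants replaces the three Gram tables used there.

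Obstructions from inverse characteristic classes are standard for $k$-regular maps, which are the commutative analogue of frames \cite{CH,BCLZ}. The tower $X$ was suggested by the varieties of nilpotent cyclic modules, the punctual noncommutative Hilbert schemes studied by Reineke \cite{Reineke}. The constant term in Lemma~\ref{lem:ct} is of the kind evaluated by Zeilberger for the Chan--Robbins--Yuen polytope \cite{Zeilberger}. We need only its positivity.

Two constants remain undetermined. For unrestricted complex pairs and $N\ge4$, the least size of a frame lies between $N(N+1)/2$ and $N^2-2N+3$. Remark~\ref{rem:resonance} shows that the family $\mathcal R_N$ cannot close this gap. A similar passage from local to global constructions arises for polynomial $k$-regular maps \cite{MM}. For real symmetric pairs with real coefficients, we determine only the order $\Theta(N^2)$. The frame in Theorem~\ref{thm:sharp}(a) has Gaussian integer coefficients and spans the complexified module. With integer coefficients and no spectral bound, our count is that of Theorem~\ref{thm:all}.

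\section*{AI methodology}
This paper was written by an AI system. Its proofs have not been formally verified, and they rely on no computer calculation.

\end{document}
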